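\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title[Triangular matrices and the Novikov conjecture]{Triangular matrices and the Novikov conjecture for higher-order $\mu$-discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deng and Tian that higher-order $\mu$-discrete groups of diffeomorphisms of a compact manifold satisfy the strong Novikov conjecture and the coarse Baum--Connes conjecture. The required coarse embedding into $\ell^q$ is built from the Gram--Schmidt process and the rescalings of a single bump function.
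\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Novikov conjecture predicts that higher signatures are oriented homotopy invariants. For manifolds with fundamental group $\Gamma$, it is a consequence of the \emph{strong Novikov conjecture}, which is the injectivity of the Baum--Connes assembly map for $\Gamma$. Countable subgroups of $\Diff(M)$, where $M$ is a compact smooth manifold, are a natural class on which to test these conjectures.

Gong, Wu and Yu \cite{GWY} obtained rational injectivity for geometrically discrete groups of volume-preserving diffeomorphisms. Gong, Wu, Xie and Yu \cite{GWXY} then treated $\mu$-discrete groups, which need not preserve a measure. In both papers, discreteness means that elements far from the identity distort a Riemannian metric by a large amount in the $L^2$ sense. Deng and Tian \cite{DT} allowed derivatives of any order $r$ and any exponent $p<\infty$. For the resulting \emph{higher-order $\mu$-discrete} groups they proved both the strong Novikov conjecture and the coarse Baum--Connes conjecture.

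The proof in \cite{DT} extends an argument of Tian and Yu \cite[Proposition~12.3]{TY}. Its task is to embed $\Gamma$ coarsely into some $\ell^q$, after which the theorems of Kasparov--Yu \cite{KY} and Wang--Xie--Yu--Zhu \cite{WXYZ} apply. First, $\Gamma$ is embedded into a direct integral of symmetric spaces. These symmetric spaces have finite Nagata dimension by a theorem of Lang and Schlichenmaier \cite{LS}, so their snowflakes embed into Hilbert space by a theorem of Naor and Silberman \cite{NS}. Gaussian variables and Bochner spaces then give an embedding into $L^q$. Finally, Ostrovskii's finite determination theorem \cite{O} converts it into an embedding into $\ell^q$.

In this paper we write down the embedding directly. We keep the two $K$-theoretic theorems \cite{KY,WXYZ}, and we need none of the other results just listed. The Gram--Schmidt process turns the metric pushed forward by $\gamma\in\Gamma$ into an upper triangular matrix $A_\gamma(x)$ at each point $x\in M$. Rescaling one bump function gives functions $f_1,f_2,\dots$ on the group of such matrices, and the embedding into $L^q$ is, up to a translation,
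$$
\gamma\longmapsto\Bigl((n,b,x)\mapsto f_n\bigl(bA_\gamma(x)\bigr)\Bigr).
$$
We record the length of $\gamma$ in one extra diagonal entry of $A_\gamma(x)$. This makes the family of functions locally finite, so that density of the simple functions is enough to pass from $L^q$ to $\ell^q$.

Several of these ideas have earlier sources. Triangular matrices were used for the Novikov conjecture by Guentner, Higson and Weinberger \cite{GHW}. Summing almost invariant functions over all scales is a standard way to produce embeddings, see \cite{Y}, and the quantitative form used here is due to Tessera \cite{T}. In particular, Lemmas~\ref{lem:bump} and~\ref{lem:sum} are in substance special cases of his results on amenable Lie groups. We prove them from scratch, which takes only a few lines for triangular matrices. Localizing by the distance to a base point is the idea behind the gluing arguments of \cite{BL,O}; the extra diagonal entry does that job here without any gluing estimates.

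The theorem to be proved is the following.

\begin{thm}[{Deng--Tian \cite[Theorem~1.1]{DT}}]\label{thm:main}
Let $\mu$ be a finite Borel measure on a compact smooth manifold $M$. Suppose that the countable group $\Gamma<\Diff(M)$ is $(r,p)$-th order $\mu$-discrete for some integer $r\geq1$ and some $p\in[1,\infty)$. Then the Baum--Connes assembly map
$$
K_*^\Gamma(\underline E\Gamma)\longrightarrow K_*\bigl(C_r^*(\Gamma)\bigr)
$$
is injective. Moreover, $\Gamma$ satisfies the coarse Baum--Connes conjecture with respect to any proper left-invariant metric.
\end{thm}

Section~2 recalls higher-order $\mu$-discreteness and translates it into a statement about triangular matrices. Section~3 constructs the embedding and proves Theorem~\ref{thm:main}.

\section{Higher-order $\mu$-discreteness and triangular matrices}

In this section we recall the hypothesis of Theorem~\ref{thm:main} and construct the matrices $A_\gamma(x)$. The data $M$, $\mu$, $r$ and $p$ are fixed from now on.

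\subsection{Higher-order $\mu$-discreteness}

Let $T^{(r)}_xM$ be the dual of the space of $r$-jets at $x$ of smooth real functions vanishing at $x$. These spaces form a vector bundle $T^{(r)}M$ of some finite rank $m$. Dualizing the pullback of jets by a diffeomorphism $\gamma$ gives linear isomorphisms
$$
D^{(r)}_x\gamma:T^{(r)}_xM\longrightarrow T^{(r)}_{\gamma x}M .
$$
They depend continuously on $x$ and obey the chain rule. No other property of jets will be used.

Fix a continuous inner product $g$ on the fibers of $T^{(r)}M$. Using the operator norms defined by $g$, put
$$
\kappa(\gamma,x):=\max\Bigl\{\bigl\|D^{(r)}_{\gamma^{-1}x}\gamma\bigr\|,\ \bigl\|\bigl(D^{(r)}_{\gamma^{-1}x}\gamma\bigr)^{-1}\bigr\|\Bigr\}\geq 1 .
$$
For each $\gamma$ this is a continuous, hence bounded, function on $M$.

\begin{defn}[\cite{DT}]\label{def:discrete}
For a countable subgroup $\Gamma<\Diff(M)$ and $\gamma\in\Gamma$, let
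$$
a(\gamma):=\inf_{\tau\in\Gamma}\int_M\bigl(\log\kappa(\gamma,\tau x)\bigr)^p\,d\mu(x).
$$
The group $\Gamma$ is \emph{$(r,p)$-th order $\mu$-discrete} if $a(\gamma)\to\infty$ as $\gamma$ leaves the finite subsets of $\Gamma$.
\end{defn}

In the notation of \cite{DT}, $a(\gamma)$ is the $p$-th power of $\inf_{\tau} d^{(r,p)}_{\tau_*\mu,g}(\gamma,1_\Gamma)$.

Every countable group carries a left-invariant metric that is proper, meaning that its balls are finite. We fix any such metric $d$ on $\Gamma$ and write $|\gamma|:=d(\gamma,1)$, so that $d(\gamma,\eta)=|\eta^{-1}\gamma|$. A map $h$ from $\Gamma$ to a normed space is a \emph{coarse embedding} if $\|h(\gamma)-h(\eta)\|$ is bounded on each set $\{d(\gamma,\eta)\leq R\}$ and tends to infinity, uniformly, as $d(\gamma,\eta)\to\infty$.

\subsection{Reduction to triangular matrices}

Put $N:=m+1$, and let $B$ be the group of real upper triangular $N\times N$ matrices with positive diagonal entries. For an invertible matrix $b$, define
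$$
\lambda(b):=\log\max\bigl\{\|b\|,\|b^{-1}\|\bigr\},
$$
where $\|\cdot\|$ is the Euclidean operator norm. Then
$$
\lambda(b)=\lambda(b^{-1})\geq0,\qquad \lambda(bb')\leq\lambda(b)+\lambda(b').
$$

\begin{lem}\label{lem:GS}
There are Borel maps $A_\gamma:M\to B$, $\gamma\in\Gamma$, such that the functions
$\lambda_{\gamma,\eta}(x):=\lambda\bigl(A_\eta(x)^{-1}A_\gamma(x)\bigr)$
and the maps $A_\gamma$ have the following properties:
\begin{itemize}
\item[(a)] $\sup\{\lambda_{\gamma,\eta}(x): x\in M,\ d(\gamma,\eta)\leq R\}<\infty$ for every $R\geq0$;
\item[(b)] $\int_M\lambda_{\gamma,\eta}^{\,p}\,d\mu\geq a(\eta^{-1}\gamma)$ for all $\gamma,\eta\in\Gamma$;
\item[(c)] $\lambda(A_\gamma(x))\geq|\gamma|$ for all $\gamma\in\Gamma$ and $x\in M$.
\end{itemize}
\end{lem}

\begin{proof}
Partition $M$ into finitely many Borel sets, each contained in a trivializing open set for $T^{(r)}M$. This identifies every fiber $T^{(r)}_xM$ with $\R^m$ in a Borel way. Apply the Gram--Schmidt process to the standard basis, using the pullback of $g$ by $D^{(r)}_x(\gamma^{-1})$ as the inner product. We obtain an upper triangular $m\times m$ matrix $T_\gamma(x)$ with positive diagonal, Borel in $x$, such that
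$$
J_\gamma:=D^{(r)}_x(\gamma^{-1})\circ T_\gamma(x):\R^m\longrightarrow T^{(r)}_{\gamma^{-1}x}M
$$
is an isometry. By the chain rule,
$$
T_\eta(x)^{-1}T_\gamma(x)=J_\eta^{-1}\circ D^{(r)}_{\gamma^{-1}x}(\eta^{-1}\gamma)\circ J_\gamma ,
$$
and hence $\lambda\bigl(T_\eta(x)^{-1}T_\gamma(x)\bigr)=\log\kappa(\eta^{-1}\gamma,\eta^{-1}x)$. Now set
$$
A_\gamma(x):=\begin{pmatrix}T_\gamma(x)&0\\0&e^{|\gamma|}\end{pmatrix}.
$$
Then (c) is clear, and
$$
\lambda_{\gamma,\eta}(x)=\max\Bigl\{\log\kappa(\eta^{-1}\gamma,\eta^{-1}x),\ \bigl||\gamma|-|\eta|\bigr|\Bigr\}.
$$
This gives (a), because balls in $\Gamma$ are finite and each $\kappa(\psi,\cdot)$ is bounded. It gives (b) on taking $\tau=\eta^{-1}$ in Definition~\ref{def:discrete}.
\end{proof}

\section{F\o lner functions and embedding into $\ell^q$-spaces}

In this section we construct almost invariant functions on $B$, combine them into a coarse embedding of $\Gamma$, and deduce the main theorem. Fix any $q\in(p,\infty)$.

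\subsection{F\o lner functions on the triangular group}

Let $U<B$ be the subgroup of matrices with all diagonal entries equal to $1$. We identify $U$ with a Euclidean space through the entries above the diagonal. For $t\in\R^N$ write $e^t:=\operatorname{diag}(e^{t_1},\dots,e^{t_N})$. Each $b\in B$ is uniquely of the form $ue^t$ with $(u,t)\in U\times\R^N$, and
\begin{equation}\label{eq:law}
(ue^t)(ve^\sigma)=\bigl(u\cdot e^tve^{-t}\bigr)\,e^{t+\sigma}.
\end{equation}
For $w\in U$ the map $u\mapsto uw$ is affine with determinant $1$. By \eqref{eq:law} and Fubini's theorem, Lebesgue measure $db:=du\,dt$ is therefore right-invariant on $B$. For a function $f$ on $B$ and $s\in B$, we write $f^s(b):=f(bs)$.

Choose a Lipschitz function $\varphi:U\times\R^N\to\R$ with $\|\varphi\|_q=1$ whose support $K$ is compact and satisfies
\begin{equation}\label{eq:chamber}
t_j-t_i\geq1\qquad\text{for all }(u,t)\in K\text{ and all }i<j .
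\end{equation}
For integers $n\geq1$, define
$$
f_n(ue^t):=n^{-N/q}\,\varphi(u,t/n).
$$
Then $\|f_n\|_q=1$, and $f_n$ vanishes outside the set $S_n:=\{ue^{nt}:(u,t)\in K\}$, which has measure $n^N\operatorname{vol}(K)$. Since $\lambda(ue^{nt})\leq\lambda(u)+n\max_i|t_i|$, there is a constant $C>0$ such that
\begin{equation}\label{eq:support}
\lambda(b)\leq Cn\qquad\text{for all }n\geq1\text{ and }b\in S_n .
\end{equation}

\begin{lem}\label{lem:bump}
For every $R\geq0$ there is a constant $C_R$ such that $\|f_n^s-f_n\|_q\leq C_R/n$ for all $n\geq1$ and all $s\in B$ with $\lambda(s)\leq R$.
\end{lem}

\begin{proof}
Write $s=ve^\sigma$. Then $|\sigma_i|\leq R$ and $|v_{ij}|\leq e^{2R}$. Let $b=ue^{nt}$ with $(u,t)\in K$. By \eqref{eq:law}, $bs=u'e^{nt'}$, where
$$
u'=u\cdot e^{nt}ve^{-nt},\qquad t'=t+\sigma/n .
$$
For $i<j$, the $(i,j)$ entry of $e^{nt}ve^{-nt}$ is $e^{-n(t_j-t_i)}v_{ij}$. By \eqref{eq:chamber} its absolute value is at most $e^{-n}e^{2R}\leq e^{2R}/n$. As $K$ is bounded, $(u',t')$ lies within $O_R(1/n)$ of $(u,t)$. As $\varphi$ is Lipschitz, we get
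$$
|f_n(bs)-f_n(b)|\leq C'_R\,n^{-1-N/q}\qquad\text{for }b\in S_n,
$$
with $C_R'$ independent of $n$, $b$ and $s$. Replacing $(b,s)$ by $(bs,s^{-1})$ shows that the same bound holds for $b\in S_ns^{-1}$. The difference vanishes outside $S_n\cup S_ns^{-1}$, a set of measure at most $2n^N\operatorname{vol}(K)$. So we may take $C_R=(2\operatorname{vol}K)^{1/q}C'_R$.
\end{proof}

\begin{lem}\label{lem:sum}
The function
$$
\Delta(s):=\sum_{n\geq1}n^{p-1}\,\|f_n^s-f_n\|_q^q,\qquad s\in B,
$$
is bounded on each set $\{\lambda\leq R\}$. Moreover, there is $c>0$ such that $\Delta(s)\geq c\,\lambda(s)^p-1$ for all $s\in B$.
\end{lem}

\begin{proof}
If $\lambda(s)\leq R$, then Lemma~\ref{lem:bump} gives $\Delta(s)\leq C_R^q\sum_n n^{p-1-q}$, which is finite because $q>p$.

For the lower bound, let $k$ be the number of integers $n\geq1$ with $2Cn<\lambda(s)$, so that $\lambda(s)\leq2C(k+1)$. For these $n$, \eqref{eq:support} shows that $b$ and $bs$ cannot both lie in $S_n$. Hence $\|f_n^s-f_n\|_q^q=2$, and
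$$
\Delta(s)\geq\sum_{n=1}^k n^{p-1}\geq\frac{k^p}{p}\geq\frac1p\left(\Bigl(\frac{k+1}{2}\Bigr)^p-1\right)\geq\frac{\lambda(s)^p}{p\,(4C)^p}-1 . \qedhere
$$
\end{proof}

\subsection{Embedding into $\ell^q$}

\begin{prop}\label{prop:embed}
If $\Gamma$ is $(r,p)$-th order $\mu$-discrete, then $\Gamma$ coarsely embeds into $\ell^q(\mathbb N)$.
\end{prop}

\begin{proof}
\textbf{Step one: an embedding into $L^q$.}
Equip $\Omega:=\{1,2,\dots\}\times B\times M$ with the measure $\nu:=\bigl(\sum_n n^{p-1}\delta_n\bigr)\otimes db\otimes\mu$. With $A_\gamma$ as in Lemma~\ref{lem:GS}, define Borel functions on $\Omega$ by
$$
G_\gamma(n,b,x):=f_n\bigl(bA_\gamma(x)\bigr),\qquad F_\gamma:=G_\gamma-G_1 .
$$
Tonelli's theorem and the right invariance of $db$ give
\begin{equation}\label{eq:distance}
\int_\Omega|F_\gamma-F_\eta|^q\,d\nu=\int_M\Delta\bigl(A_\eta(x)^{-1}A_\gamma(x)\bigr)\,d\mu(x).
\end{equation}
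By Lemma~\ref{lem:GS}(a), Lemma~\ref{lem:sum} and the finiteness of $\mu$, the right side is bounded on each set $\{d(\gamma,\eta)\leq R\}$. In particular $F_\gamma\in L^q(\Omega)$, since $F_1=0$. By Lemma~\ref{lem:GS}(b) and Lemma~\ref{lem:sum}, the right side is at least
$$
c\,a(\eta^{-1}\gamma)-\mu(M),
$$
which tends to infinity as $d(\gamma,\eta)\to\infty$. Thus $\gamma\mapsto F_\gamma$ is a coarse embedding into $L^q(\Omega)$.

\textbf{Step two: from $L^q$ to $\ell^q$.}
Partition $\Omega$ into the Borel sets
$$
\Omega_k:=\{(n,b,x):k\leq\lambda(b)+Cn<k+1\},\qquad k=0,1,2,\dots
$$
If $G_\gamma(n,b,x)\neq0$, then Lemma~\ref{lem:GS}(c) and \eqref{eq:support} give
$$
|\gamma|\leq\lambda\bigl(A_\gamma(x)\bigr)\leq\lambda(b)+\lambda\bigl(bA_\gamma(x)\bigr)\leq\lambda(b)+Cn .
$$
So all but finitely many $G_\gamma$ vanish on $\Omega_k$, and $\{F_\gamma|_{\Omega_k}:\gamma\in\Gamma\}$ is a \emph{finite} subset of $L^q(\Omega_k)$. Approximate each of its members within $2^{-k-1}$ by an integrable simple function. After a common refinement, these simple functions are linear combinations of the indicator functions of finitely many disjoint subsets of $\Omega_k$ of finite positive measure.

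Doing this for every $k$, we obtain a countable family of disjoint sets $E_i\subset\Omega$ of finite positive measure, and functions
$$
\widetilde F_\gamma=\sum_i z_i(\gamma)\mathbf 1_{E_i}\qquad\text{with}\qquad\|\widetilde F_\gamma-F_\gamma\|_q\leq1 .
$$
Put $h(\gamma):=\bigl(\nu(E_i)^{1/q}z_i(\gamma)\bigr)_i\in\ell^q(\mathbb N)$. Then $\|h(\gamma)-h(\eta)\|_q=\|\widetilde F_\gamma-\widetilde F_\eta\|_q$, which differs from $\|F_\gamma-F_\eta\|_q$ by at most $2$. Hence $h$ is a coarse embedding.
\end{proof}

\subsection{Proof of the main theorem}

A discrete metric space $X$ has \emph{bounded geometry} if, for each $R$, its balls of radius $R$ have uniformly bounded cardinality. The \emph{coarse Baum--Connes conjecture} for such a space says that the coarse assembly map
$$
\varinjlim_{R\to\infty}K_*\bigl(P_R(X)\bigr)\longrightarrow K_*\bigl(C^*(X)\bigr)
$$
is an isomorphism. Here the left side is the limit of the locally finite $K$-homology groups of the Rips complexes, and $C^*(X)$ is the Roe algebra.

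The next two theorems are the only results that we quote, and they are also the ones with which \cite{DT} concludes. The first is proved in \cite{KY} for all Banach spaces with Property~(H), a class that contains $\ell^q$ by means of the Mazur map.

\begin{thm}[Kasparov--Yu \cite{KY}]\label{thm:KY}
If a countable discrete group $\Gamma$ coarsely embeds into $\ell^q(\mathbb N)$ for some $q\in[1,\infty)$, then the assembly map $K_*^\Gamma(\underline E\Gamma)\to K_*(C_r^*(\Gamma))$ is injective.
\end{thm}

\begin{thm}[{Wang--Xie--Yu--Zhu \cite[Theorem~1.1]{WXYZ}}]\label{thm:WXYZ}
If a discrete metric space of bounded geometry coarsely embeds into $\ell^q(\mathbb N)$ for some $q\in[1,\infty)$, then it satisfies the coarse Baum--Connes conjecture.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d$ be a proper left-invariant metric on $\Gamma$. Balls of equal radius are finite and are translates of one another, so $(\Gamma,d)$ has bounded geometry. By Proposition~\ref{prop:embed} it coarsely embeds into $\ell^q(\mathbb N)$. Theorems~\ref{thm:KY} and~\ref{thm:WXYZ} now give the two assertions.
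\end{proof}

\begin{rmk}
Deng and Tian also treat arbitrary coarse embeddings $\gamma\mapsto g_\gamma$, not necessarily orbit maps, of a countable group or a bounded geometry space into the space $L^p_g(M,\mu,\operatorname{Riem}^{(r)}(M))$ of measurable fiberwise inner products on $T^{(r)}M$. This is not needed for Theorem~\ref{thm:main}, but the same construction covers it.

Define $T_\gamma(x)$ by applying Gram--Schmidt to $g_\gamma(x)$, and let $|\gamma|$ be the distance to a base point. The fiber distance from $g_\gamma(x)$ to $g_\eta(x)$ is $2(\sum_j\log^2\rho_j)^{1/2}$, where the $\rho_j$ are the singular values of $T_\eta(x)^{-1}T_\gamma(x)$. It is therefore comparable to $\lambda(T_\eta(x)^{-1}T_\gamma(x))$. So $\int_M\lambda_{\gamma,\eta}^{\,p}\,d\mu$ is bounded when $d(\gamma,\eta)$ is bounded, and tends to infinity with $d(\gamma,\eta)$. By \eqref{eq:distance}, the proof of Proposition~\ref{prop:embed} goes through once we know that $\Delta(s)=O\bigl((1+\lambda(s))^p\bigr)$.

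To see this, let $k:=\lfloor\lambda(s)\rfloor+1$ and $P:=(ss^{\mathsf T})^{1/(2k)}$, so that $\lambda(P)\leq1$. Write $P^j=b_jo_j$ with $b_j\in B$ and $o_j$ orthogonal. This factorization is unique, so $b_0=1$ and $b_k=s$. Each $b_{j-1}^{-1}b_j=o_{j-1}Po_j^{-1}$ has length $\lambda(P)\leq1$. Lemma~\ref{lem:bump} and the triangle inequality then give $\|f_n^s-f_n\|_q\leq\min\{2,C_1k/n\}$, and hence
$$
\Delta(s)\leq2^q\sum_{n\leq k}n^{p-1}+C_1^qk^q\sum_{n>k}n^{p-1-q}=O(k^p).
$$
The further results of \cite{DT} on snowflake metric bundles with other fibers are not considered here.
\end{rmk}

\end{document}
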